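\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm H}}

\begin{document}
\title{\bf Sharp Quenched Propagation of Chaos\\ for Langevin Spin Glass Dynamics}
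\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Langevin dynamics of the Sherrington--Kirkpatrick spin glass with $N$ bounded soft spins is studied at any temperature and on any finite time interval. The couplings are sub-Gaussian, and may be symmetric, asymmetric or partially symmetric. Given the disorder, the law of $k$ spin trajectories is shown to lie within order $k/\sqrt N$ of an explicit product law, in Hellinger distance and in total variation. A matching lower bound is proved, so that quenched chaos extends exactly to $k=o(\sqrt N)$ spins. The cavity field is written as a stochastic Volterra integral by martingale representation, and is then compared with a Gaussian process through an adapted triangular factorization.
\end{abstract}

\noindent{\bf Keywords.} Spin glass dynamics, propagation of chaos, universality, mean-field stochastic Volterra integral equation, M-solution.

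\medskip
\noindent{\bf AMS Mathematics subject classification.} 60K35, 82C44, 60H20.

\section{Introduction.}

Fix $T>0$. We work on a complete probability space $(\Omega,\cF,\PP)$ carrying independent Brownian motions $W_1,\dots,W_N$ and an independent random $N\times N$ matrix $J$, whose off-diagonal entries have mean zero and variance $1/N$. Our starting point is the following system of stochastic differential equations:
\begin{equation}\label{sys}
dX_i(t)=\Big(b(X_i(t))+\sum_{j=1}^NJ_{ij}\f(X_j(t))\Big)dt+dW_i(t),\qquad t\in[0,T],\quad 1\le i\le N.
\end{equation}
Suppose that $J$ is symmetric, $\f(x)=\beta x$, and $b=-U'$ confines each spin to a bounded interval. Then \eqref{sys} is the Langevin dynamics of the soft-spin {\it Sherrington--Kirkpatrick model}. The theory of Sompolinsky--Zippelius \cite{SZ} predicts that, as $N\to\infty$, one spin obeys
\begin{equation}\label{lim}
dX(t)=\Big(b(X(t))+g(t)+\rho\int_0^tR(t,s)\f(X(s))ds\Big)dt+dW(t).
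\end{equation}
Here $g$ is a centered Gaussian process, independent of $W$, with covariance $\E[\f(X(t))\f(X(s))]$; the kernel $R(t,s)$ is the mean response of $\f(X(t))$ to an impulse at time $s$; and $\rho=N\E[J_{12}J_{21}]$. Thus $\rho=1$ in the symmetric model. In the {\it asymmetric} model, where all the entries of $J$ are independent, $\rho=0$ and the memory term is absent.

For Gaussian couplings, the limit was established by Ben Arous--Guionnet \cite{BG95,BG97} at high temperature or for short times. Guionnet \cite{Gu} removed this restriction, and proved both averaged and quenched propagation of chaos. Universality with respect to the law of the couplings was obtained by Dembo--Lubetzky--Zeitouni \cite{DLZ} for the asymmetric model, and by Dembo--Gheissari \cite{DG} for systems with affine coefficients. Related limit theorems, based on time discretization, are due to Celentano--Cheng--Montanari \cite{CCM} and Fan--Ko--Loureiro--Lu--Shen \cite{FKLLS}. For iterations in discrete time there are non-asymptotic bounds, see Han \cite{Han} and Reeves \cite{Re}, with constants that depend on the number of steps. The closest work to ours is Arnese--Hu \cite{AH}, where quantitative propagation of chaos and universality are proved for the asymmetric model.

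These works leave two questions. How fast does the law of a spin converge in the symmetric model? And how many spins are asymptotically independent once $J$ is frozen? We know of no earlier answer to either, even for Gaussian $J$. For comparison, when the couplings all equal $1/N$, Lacker \cite{La} found that the sharp total variation rate for $k$ particles is $k/N$.

Our approach comes from mean-field backward stochastic Volterra integral equations. An adapted M-solution $(Y,Z)$ of such an equation, in the sense of Yong \cite{Yo}, satisfies
\begin{equation}\label{M}
Y(t)=\E Y(t)+\int_0^tZ(t,s)dW(s).
\end{equation}
Shi--Wang--Yong \cite{SWY} observed that the part $s<t$ of $Z$ needs no separate analysis. It is dominated by $Y$ through \eqref{M}, and an exponential weight then closes the mean-field fixed point. The same relation, paired with a stochastic integral, gives their duality principles. Now the response $R$ in \eqref{lim} is the mean of the kernel \eqref{M} of $Y=\f(X)$. We use such kernels both for \eqref{lim} and at finite $N$. As a result the dynamics never has to be linearized, and singular confining potentials are allowed.

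The contributions of the paper are the following. First, let $P_J^k$ be the law of the trajectories $(X_1,\dots,X_k)$ given the disorder, and let $\mu$ be the law of the solution of \eqref{lim}. For models invariant under a global spin flip, with $\f(X_1(0))$ not almost surely zero, we prove that for large $N$,
\begin{equation}\label{main}
c\,\min\Big\{1,\frac{k}{\sqrt N}\Big\}\le\E\,\dTV(P_J^k,\mu^{\otimes k})\le K\frac{k}{\sqrt N},\qquad 2\le k\le N.
\end{equation}
The upper bound also holds for $k=1$. There is no restriction on $\beta$, $T$ or $\rho\in[0,1]$, and any sub-Gaussian law of the couplings is allowed, including random signs. Second, without the spin flip symmetry, the same bounds hold once each factor $\mu$ is given its own frozen cavity field. Finally, as the main tool, we prove a dimension-free Gaussian comparison theorem for stochastic Volterra integrals with arbitrary adapted kernels.

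Deleting spins and studying the field exerted on them is the dynamical cavity method of M\'ezard--Parisi--Virasoro \cite{MPV}; a rigorous version appears in \cite{FKLLS}. The triangular factorization that we use goes back to Gohberg--Krein \cite{GK} and, for Gaussian processes, to Hitsuda \cite{Hi}. Martingale embeddings were combined with Girsanov's theorem to prove central limit theorems by Eldan--Mikulincer--Zhai \cite{EMZ}.

Section 2 contains the hypotheses and two lemmas. The limit equation is solved in Section 3, and the comparison theorem is proved in Section 4. Section 5 derives an exact Volterra equation for $k$ spins and estimates its coefficients. The upper and lower bounds are proved in Section 6.

\section{Preliminary Results.}

\subsection{Formulation of the problem.}

We run the Brownian motions on $[-1,T]$, with $W_i(-1)=0$, so that $W_i(0)$ can generate the initial condition. Fix $L\ge1$ and $\rho\in[0,1]$. The following hypotheses are in force from now on.

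\medskip
{\bf(H1)} The functions $b$ and $\f$ are defined on an open interval $\cI\subseteq\R$. The drift $b$ is locally Lipschitz, and for $x,y\in\cI$,
\[
(b(x)-b(y))(x-y)\le L|x-y|^2,\qquad|\f(x)|\le L,\qquad|\f(x)-\f(y)|\le L|x-y|.
\]
The {\it free spin} $dX=b(X)dt+dW$ almost surely stays in $\cI$, from every starting point.

\medskip
{\bf(H2)} For $i\ne j$,
\[
J_{ij}=N^{-1/2}\big(\sqrt\rho\,g_{ij}+\sqrt{1-\rho}\,g'_{ij}\big),\qquad g_{ij}=g_{ji}.
\]
The variables $g_{ij}$ $(i<j)$ and $g'_{ij}$ $(i\ne j)$ are i.i.d., with mean $0$, variance $1$ and $\E\exp(g_{12}^2/L^2)\le2$. The variables $\sqrt NJ_{ii}$ are i.i.d., centered, independent of the others, and satisfy the same exponential bound. They may be zero.

\medskip
{\bf(H3)} $X_i(0)=\chi(\ell_i,W_i(0))$. Here the real {\it labels} $\ell_i$ are i.i.d.\ and independent of $(J,W)$, and $\chi:\R^2\to\cI$ is Borel and $L$-Lipschitz in its second variable.

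\medskip
We call $(J,\ell_1,\dots,\ell_N)$ the {\it disorder}, and write $\E_J$ for the conditional expectation given it. If $\chi$ does not depend on the label, only $J$ is frozen, and the initial law is any Lipschitz image of a Gaussian, such as a point mass or a uniform law. If $\chi$ depends on the label only, the initial law is arbitrary, and the initial data are frozen together with $J$.

\begin{example}
The choice $\cI=(-1,1)$, $\f(x)=\beta x$, $b=-U'$, with $U(x)=-\log(1-x^2)+U_0(x)$ and $U_0''$ bounded, satisfies (H1). This is the setting of \cite{BG95,BG97}. Another example is the random neural network $\cI=\R$, $b(x)=-x$, $\f(x)=\beta\tanh x$.
\end{example}

Equation \eqref{sys} has a unique solution, path by path, up to its exit time. The interaction is bounded for fixed $J$, so Girsanov's theorem shows that almost surely there is no exit. This remark also applies to the other spin equations below.

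Put $\HH^k=L^2(0,T;\R^k)$ and $\HH=\HH^1$. We write $\|\cdot\|$ for the $L^2$ norm of a function or a kernel, using the Frobenius norm on matrices. A kernel is identified with its integral operator, so $\|\cdot\|$ is also the Hilbert--Schmidt norm. Operator norms are written $\|\cdot\|_\op$. Except in Subsection 6.3, the constants $K,c>0$ depend only on $L$ and $T$. Their values may change between occurrences.

The Hellinger distance is given by $\dH^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Its square is jointly convex and does not increase under measurable maps. Also $\dTV\le\dH$, $\dH^2\le2\dTV$, and $\dH^2(P,P')\le\Ent(P|P')$, the relative entropy. We use three more standard facts. The first is the entropy inequality
\begin{equation}\label{ent}
\int\Xi\,dP\le\Ent(P|P')+\log\int e^{\Xi}dP'.
\end{equation}
The second is the Hanson--Wright inequality \cite{RV}. If $g$ has independent centered coordinates with $\E\exp(g_i^2/L^2)\le2$, then for any deterministic matrix $M$,
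\begin{equation}\label{HW}
\PP\big(|g^{\top}Mg-\E g^{\top}Mg|>x\big)\le2\exp\big(-c\min\{x^2/\|M\|^2,\ x/\|M\|_\op\}\big).
\end{equation}
The third is \cite[Theorem 4.4.5]{Ve}, applied to the triangular parts of $A=(J_{ij})_{i,j\le k}$:
\begin{equation}\label{norm}
\PP\big(\|A\|_\op>K(\sqrt k+x)/\sqrt N\big)\le Ke^{-x^2},\qquad x>0.
\end{equation}
In particular, we can fix $K_0$ so that $\cG=\{\|J\|_\op\le K_0\}$ satisfies $\PP(\cG^c)\le Ke^{-N}$.

\subsection{Two lemmas on Wiener functionals.}

\begin{lemma}\label{smooth}
{\rm(i)} Let $B$ be a $k$-dimensional Brownian motion on $[0,T]$, and let $F$ be a Borel functional with $|F|\le1$. Then $u(a)=\E F(B+\int_0^\cdot a)$ is smooth on $\HH^k$, and
\[
\|\nabla^ju(a)\|\le\sqrt{j!},\qquad\langle\nabla u(a),\alpha\rangle=\E\Big[F\Big(B+\int_0^\cdot a\Big)\int_0^T\alpha\cdot dB\Big].
\]
If $F$ depends only on the path up to time $t$, then $\nabla^ju(a)$ is supported in $[0,t]^j$.

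{\rm(ii)} Let $\xi_0,\xi_1$ be centered Gaussian elements of $\HH^k$ with covariances $D_0,D_1$. If $\psi$ has bounded continuous derivatives of orders one and two, then
\[
|\E\psi(\xi_1)-\E\psi(\xi_0)|\le\tfrac12\sup_a|\langle\nabla^2\psi(a),D_1-D_0\rangle|.
\]
\end{lemma}

\begin{proof}
Let $f_j$ be the Wiener chaos kernels of $F(B+\int_0^\cdot a)$, so that $\sum_jj!\|f_j\|^2\le1$. The Cameron--Martin formula gives $u(a+v)=\sum_j\langle f_j,v^{\otimes j}\rangle$, and (i) follows. For (ii), take $\xi_0,\xi_1$ independent, differentiate $\E\psi(\sqrt r\xi_1+\sqrt{1-r}\xi_0)$ in $r$, and integrate by parts.
\end{proof}

Next, let $V$ be an $n$-dimensional Brownian motion on $[-1,T]$, with $n\le N$. Write $\E_s$ for conditioning on its past at time $s$. We call a square integrable $\R^n$-valued functional $\Phi(V)$ {\it regular} if, for each $v\in L^2(-1,T;\R^n)$,
\[
\Big|\Phi\Big(V+\int_{-1}^\cdot v\Big)-\Phi(V)\Big|\le K\int_{-1}^T|v(s)|ds\qquad\hbox{a.s.}
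\]
A square integrable functional which is Lipschitz along Cameron--Martin directions has a Malliavin derivative $\cD\Phi$, given by the limits of its difference quotients \cite{ES}. Testing with countably many $v$, we get $\|\cD_s\Phi\|_\op\le K$ a.e. The Clark--Ocone formula therefore gives
\begin{equation}\label{CO}
\Phi=\E\Phi+\int_{-1}^TZ^\Phi(s)dV(s),\qquad Z^\Phi(s)=\E_s\cD_s\Phi,\qquad\|Z^\Phi(s)\|_\op\le K.
\end{equation}

\begin{lemma}\label{trace}
Let $\Phi,\Psi$ be regular, and set $\mathcal T=\int_{-1}^T\Tr\big(Z^\Phi(s)Z^\Psi(s)^\top\big)ds$. Then $\E\mathcal T=\E[\Phi\cdot\Psi]-\E\Phi\cdot\E\Psi$, and
\[
\PP(|\mathcal T-\E\mathcal T|>Nx)\le2e^{-cNx^2},\qquad x>0.
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi$ and $\Psi$ are centered. By \eqref{CO} they have moments of all orders. It\^o's formula and the Clark--Ocone formula give, respectively,
\begin{align*}
\Phi\cdot\Psi&=\mathcal T+\int_{-1}^T\big((\E_s\Phi)^\top Z^\Psi(s)+(\E_s\Psi)^\top Z^\Phi(s)\big)dV(s),\\
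\Phi\cdot\Psi&=\E[\Phi\cdot\Psi]+\int_{-1}^T\E_s\big[\Phi^\top\cD_s\Psi+\Psi^\top\cD_s\Phi\big]dV(s).
\end{align*}
Subtracting, we find
\[
\mathcal T-\E[\Phi\cdot\Psi]=\int_{-1}^T\E_s\big[(\Phi-\E_s\Phi)^\top\cD_s\Psi+(\Psi-\E_s\Psi)^\top\cD_s\Phi\big]dV(s).
\]
By \eqref{CO}, $\E_s|\Phi-\E_s\Phi|^2\le KN$, and likewise for $\Psi$. So the last integral has quadratic variation at most $KN$, and the exponential martingale inequality applies.
\end{proof}

\section{Well-posedness of the Limit Equation.}

We split the field in \eqref{lim} as $g=\eta+\xi$, where $\eta$ is frozen with the disorder and $\xi$ is thermal. Their covariances will be $Q$ and $D$.

Let $\cK$ be the set of triples $\theta=(D,Q,R)\in L^2([0,T]^2;\R^3)$ with the following properties: $D$ and $Q$ are symmetric nonnegative operators of trace at most $L^2T$; $R(t,s)=0$ for $s>t$; and $\|R(t,\cdot)\|\le L$ for a.e.\ $t$. This set is closed. For $\theta\in\cK$, $x\in\cI$ and a continuous path $y$ with $y(0)=0$, let $\cX_\theta(x,y)$ be the solution of
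\begin{equation}\label{solmap}
x(t)=x+\int_0^t\Big(b(x(s))+\rho\int_0^sR(s,r)\f(x(r))dr\Big)ds+y(t).
\end{equation}
If the solution leaves $\cI$ by time $T$, let $\cX_\theta(x,y)$ be the constant path $x$.

Let $W$ be a Brownian motion on $[-1,T]$, and let $\xi$ be an independent centered Gaussian element of $\HH$ with covariance $D$. For $\ell\in\R$ and $a\in\HH$, put
\[
X^{\ell,a}=\cX_\theta\Big(\chi(\ell,W(0)),\ W-W(0)+\int_0^\cdot(a+\xi)\Big),\qquad\mu_\theta^{\ell,a}=\hbox{law of }X^{\ell,a}.
\]
Now let $\ell$ have the law of $\ell_1$, and let $\eta$ be centered Gaussian with covariance $Q$, with $\ell,\eta,\xi,W$ independent. Set $X=X^{\ell,\eta}$, and define $Z$ by
\begin{equation}\label{Mlim}
\f(X(t))=\E\big[\f(X(t))\,\big|\,\ell,\eta,\xi,W(0)\big]+\int_0^tZ(t,s)dW(s).
\end{equation}
With $\bar m(t)=\E[\f(X(t))|\ell,\eta]$, we define $\Theta\theta=(D',Q',R')$ by
\begin{equation}\label{Theta}
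\begin{gathered}
(D'+Q')(t,s)=\E[\f(X(t))\f(X(s))],\qquad Q'(t,s)=\E[\bar m(t)\bar m(s)],\\
R'(t,s)=\E Z(t,s)\,1_{s\le t}.
\end{gathered}
\end{equation}
Here $D'$ is an averaged conditional covariance, and \eqref{Mlim} gives $\|R'(t,\cdot)\|\le L$. Hence $\Theta$ maps $\cK$ into itself.

\begin{definition}
The pair $(X,Z)$ is an {\it M-solution} of \eqref{lim}, with {\it order parameter} $\theta\in\cK$, if $\Theta\theta=\theta$.
\end{definition}

Existence and uniqueness of the limit are known for the classical model \cite{BG97,Gu}. What we need is the stability estimate in the next theorem. Its proof follows the scheme of \cite[Theorem 3.2]{SWY}.

\begin{theorem}\label{fixed}
The map $\Theta$ has a unique fixed point $\theta^*\in\cK$. Moreover,
\begin{equation}\label{stab}
\|\theta-\theta^*\|\le K\|\theta-\Theta\theta\|,\qquad\theta\in\cK.
\end{equation}
\end{theorem}

\begin{proof}
Fix $s\le t$ and $\alpha\in\HH$ with $\|\alpha\|\le1$. For fixed $\ell$, define
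\begin{equation}\label{psi}
\begin{gathered}
\psi_1(a)=\E[\f(X^{\ell,a}(t))\f(X^{\ell,a}(s))],\qquad\psi_2(a)=\E\f(X^{\ell,a}(t))\,\E\f(X^{\ell,a}(s)),\\
\psi_3(a)=\E\Big[\f(X^{\ell,a}(t))\int_0^t\alpha\,dW\Big].
\end{gathered}
\end{equation}
The averages of $\psi_j(\eta)$ over $(\ell,\eta)$ are $(D'+Q')(t,s)$, $Q'(t,s)$ and, by \eqref{Mlim}, $\langle R'(t,\cdot),\alpha\rangle$.

Apply Lemma \ref{smooth}(i) conditionally on $\xi$ and $W(0)$, and note that $\psi_3$ is the derivative of $\E\f(X^{\ell,a}(t))$ in the direction $\alpha$. We find that the first three derivatives of each $\psi_j$ have norm at most $K$, and that they involve only times in $[0,t]$.

Take $\bar\theta=(\bar D,\bar Q,\bar R)\in\cK$, and put $d(t)^2=\int_0^t|\theta(t,s)-\bar\theta(t,s)|^2ds$. We change one component at a time.

By Lemma \ref{smooth}(ii), replacing $Q$ by $\bar Q$ changes each of the three averages by at most $K(\int_0^td(r)^2dr)^{1/2}$.

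For $D$, observe that each expectation in \eqref{psi} has the form $\E u(a+\xi)$, where $u$ does not depend on $D$ and has the derivative bounds just described. So Lemma \ref{smooth}(ii) gives the same estimate when $D$ is replaced by $\bar D$.

Finally, replace $R$ by $\bar R$ and keep all the noises. By (H1) and Gronwall's inequality, the two solutions differ on $[0,t]$ by at most $K\int_0^td(r)dr$. This controls the changes of $\psi_1$ and $\psi_2$, and also that of $\psi_3$ by the Cauchy--Schwarz inequality.

Taking the supremum over $\alpha$, we conclude that the function $d'$ associated with $(\Theta\theta,\Theta\bar\theta)$ satisfies $d'(t)^2\le K\int_0^td(r)^2dr$. Hence
\[
\int_0^Te^{-\gamma t}d'(t)^2dt\le\frac K\gamma\int_0^Te^{-\gamma t}d(t)^2dt,\qquad\gamma>0.
\]
For $\gamma=4K$, the map $\Theta$ is a contraction with constant $1/2$ in an equivalent metric on $\cK$. Both assertions follow.
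\end{proof}

For $\theta=\theta^*$ we write $\mu^{\ell,a}$ in place of $\mu_{\theta}^{\ell,a}$. We denote by $\mu=\E\mu^{\ell,\eta}$ the law of the M-solution $X$.

\section{A Gaussian Comparison Theorem.}

In this section $(\cF_s)_{-1\le s\le T}$ is a filtration satisfying the usual conditions. It carries an $n$-dimensional Brownian motion $V$ on $[-1,T]$, and an independent $k$-dimensional Brownian motion $B$ on $[0,T]$ with $B(0)=0$.

Let $\zeta(t,s)$, $t\in[0,T]$, $s\in[-1,T]$, be a bounded, jointly measurable $k\times n$ random kernel, predictable in $s$ and zero for $s>t$. Let $\e$ be a progressively measurable $\R^k$-valued process with $\E\|\e\|^2<\infty$. Both may depend on $B$. Define
\begin{equation}\label{Y}
Y(t)=B(t)+\int_0^t\Big(\int_{-1}^r\zeta(r,s)dV(s)+\e(r)\Big)dr,\qquad\Gamma(t,t')=\int_{-1}^{t\wedge t'}\zeta(t,s)\zeta(t',s)^\top ds.
\end{equation}
Let $D$ be a deterministic symmetric nonnegative trace class operator on $\HH^k$. Put $Y_D=B+\int_0^\cdot\xi$, where $\xi$ is centered Gaussian with covariance $D$ and is independent of $B$.

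\begin{theorem}\label{gauss}
Let $\delta^2=\E(\|\e\|^2+\|\Gamma-D\|^2)$. There is an absolute constant $K$ such that
\begin{equation}\label{g1}
\dH\big(\hbox{\rm law of }Y,\ \hbox{\rm law of }Y_D\big)\le K\delta.
\end{equation}
Moreover, for every Borel functional $F$ with $|F|\le1$, and every $\alpha\in\HH^k$ with $\|\alpha\|\le1$,
\begin{equation}\label{g2}
\Big|\E\Big[F(Y)\int_0^T\alpha\cdot dB\Big]-\E\Big[F(Y_D)\int_0^T\alpha\cdot dB\Big]\Big|\le K\delta.
\end{equation}
\end{theorem}

The point of the proof is that $\Gamma(t,t')$ is already known at the earlier of the two times. Its deviation from $D$ can therefore be cancelled by an adapted correction of $B$.

\begin{proof}
There are five steps.

\smallskip
{\it Step 1. Stopping.} Let $\Gamma_u$ be defined like $\Gamma$, with the integral stopped at $u$. As an operator, $\Gamma_u$ is adapted, continuous and nondecreasing in $u$. Let $\tau$ be the first time at which the bottom of the spectrum of $D-\Gamma_u$ reaches $-1/2$, with $\tau=T$ if there is no such time. On $\{\tau<T\}$ we have $\|\Gamma-D\|\ge1/2$, so $\PP(\tau<T)\le4\delta^2$.

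Put $S=D-\Gamma_\tau$. Then $I+S\ge\frac12I$, the norm $\|S\|$ is a bounded random variable, and $S(t,s)$ is $\cF_{t\wedge s}$-measurable. Also $S(t,s)=(D-\Gamma)(t,s)$ when $t\wedge s\le\tau$.

\smallskip
{\it Step 2. An adapted factorization.} Call a square integrable kernel {\it lower} if it vanishes for $s>t$. The compression of $I+S$ to $[0,t]$ is at least $\frac12I$. Hence, for a.e.\ $t$, the equation
\begin{equation}\label{GL}
\lambda(t,s)+S(t,s)+\int_0^t\lambda(t,r)S(r,s)dr=0,\qquad 0<s<t,
\end{equation}
has a unique solution, and $\|\lambda(t,\cdot)\|\le2\|S(t,\cdot)\|$. This defines a lower kernel $\lambda$, and $\lambda(t,\cdot)$ is $\cF_t$-measurable.

Set $\kappa=(I+S)(I+\lambda^*)-I$. By \eqref{GL}, $\kappa$ is lower, and
\[
\kappa(t,s)=S(t,s)+\int_0^sS(t,r)\lambda(s,r)^\top dr,\qquad s<t.
\]
Thus $\kappa(\cdot,s)$ is $\cF_s$-measurable. We take progressively measurable versions of these kernels.

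The operator $(I+\lambda)(I+\kappa)-I=(I+\lambda)(I+S)(I+\lambda^*)-I$ is both lower and self-adjoint, so it vanishes. Since a lower Hilbert--Schmidt operator is quasi-nilpotent, $I+\lambda$ is invertible. Consequently,
\begin{equation}\label{fact}
I+\kappa=(I+\lambda)^{-1},\qquad(I+\kappa)(I+\kappa^*)=I+S,\qquad\|I+\lambda\|_\op^2\le2.
\end{equation}
Let $\Pi$ be multiplication by $1_{[0,\tau]}$. Since $\lambda^*\Pi=\Pi\lambda^*\Pi$, we have
\[
(\kappa-\lambda^*)\Pi=S(I+\lambda^*)\Pi=(D-\Gamma)\Pi(I+\lambda^*)\Pi.
\]
The kernels $\kappa$ and $\lambda^*$ are supported on opposite sides of the diagonal. Therefore
\begin{equation}\label{small}
\|\kappa\Pi\|^2+\|\Pi\lambda\|^2\le2\|\Gamma-D\|^2.
\end{equation}

\smallskip
{\it Step 3. A change of measure.} Define the adapted process
\[
w=(I+\lambda)\Big(\e-\int_0^{\cdot\wedge\tau}\kappa(\cdot,s)dB(s)\Big).
\]
By \eqref{fact}, \eqref{small} and It\^o's isometry, $\E\|w\|^2\le8\delta^2$. Let $\bar w(t)=w(t)$ as long as $\int_0^t|w|^2\le1$, and $\bar w(t)=0$ afterwards. By Girsanov's theorem there is an equivalent measure $\PP'$ under which $B'=B+\int_0^\cdot\bar w$ and $V$ are independent Brownian motions. It satisfies
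\[
\dH^2(\PP,\PP')\le\Ent(\PP|\PP')=\tfrac12\E\|\bar w\|^2\le4\delta^2.
\]
Put
\[
Y'(t)=B'(t)+\int_0^t\Big(\int_{-1}^{r\wedge\tau}\zeta(r,s)dV(s)+\int_0^r\kappa(r,s)dB'(s)\Big)dr.
\]
On $\Omega_0=\{\tau=T,\ \|w\|\le1\}$ we have $(I+\kappa)\bar w+\int_0^\cdot\kappa(\cdot,s)dB(s)=\e$, and hence $Y'=Y$. Moreover $\PP(\Omega_0^c)\le12\delta^2$.

\smallskip
{\it Step 4. The process $Y'$ is exactly Gaussian under $\PP'$.} Let $v\in\HH^k$. By the stochastic Fubini theorem, $\int_0^Tv\cdot dY'$ is the terminal value of a continuous $\PP'$-martingale $M$ which starts from zero at time $-1$:
\[
M(T)=\int_0^T((I+\kappa^*)v)(s)\cdot dB'(s)+\int_{-1}^\tau\Big(\int_0^T\zeta(r,s)^\top v(r)dr\Big)\cdot dV(s).
\]
The first integrand is adapted because $\kappa(\cdot,s)$ is $\cF_s$-measurable. By \eqref{fact}, the total quadratic variation is
\[
[M](T)=\langle v,(I+S)v\rangle+\langle v,\Gamma_\tau v\rangle=\langle v,(I+D)v\rangle,
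\]
which is deterministic. So $\mathcal E=\exp(iM+\frac12[M])$ is a bounded martingale, and
\[
\E'e^{iM(T)}=\exp\big(-\tfrac12\langle v,(I+D)v\rangle\big).
\]
Thus $Y'$ has, under $\PP'$, the law of $Y_D$. By the triangle inequality, the left side of \eqref{g1} is at most $(2\PP(\Omega_0^c))^{1/2}+\dH(\PP,\PP')\le K\delta$.

\smallskip
{\it Step 5. The duality estimate.} Put $\bar M(t)=\int_0^t((I+\lambda)\alpha)\cdot dB'$. By \eqref{fact}, $[M,\bar M](T)=\langle v,\alpha\rangle$. It\^o's formula shows that $\mathcal E\,(\bar M-i[M,\bar M])$ is a $\PP'$-martingale. Hence
\[
\E'\big[e^{iM(T)}\bar M(T)\big]=i\langle v,\alpha\rangle\,\E'e^{iM(T)}.
\]
The Gaussian pair $(\int v\cdot dY_D,\int\alpha\cdot dB)$ satisfies the same identity. A finite signed measure on path space is determined by its Fourier transform, so
\[
\E'[F(Y')\bar M(T)]=\E\Big[F(Y_D)\int_0^T\alpha\cdot dB\Big].
\]
The $L^2$ norm of $\bar M(T)$ is at most $2\sqrt2$ under both measures. Replacing $\E'$ by $\E$ on the left therefore costs at most $K\dH(\PP,\PP')\le K\delta$. The event $\Omega_0^c$ contributes at most $K\delta$, both to $\E[F(Y')\bar M(T)]$ and to $\E[F(Y)\int\alpha\cdot dB]$. On $\Omega_0$ we have $Y'=Y$ and
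\[
\bar M(T)-\int_0^T\alpha\cdot dB=\int_0^T(\Pi\lambda\alpha)\cdot dB+\langle(I+\lambda)\alpha,w\rangle.
\]
By \eqref{small} and Step 3, the right side has $L^2(\PP)$ norm at most $K\delta$. This proves \eqref{g2}.
\end{proof}

\section{The Cavity Equation.}

In this section $N\ge2$ and $1\le k\le\sqrt N$.

\subsection{An exact Volterra equation.}

Separate the first $k$ indices from the other $n=N-k$, and write
\[
J=\begin{pmatrix}A&G\\ \bar G&\tilde J\end{pmatrix},\qquad W=(B,V),\qquad f(t)=(\f(X_i(t)))_{i\le k}.
\]
The {\it cavity system} $(\tilde X_j)_{j>k}$ is \eqref{sys} with the first $k$ spins deleted. It depends only on $V$ and on the {\it cavity disorder} $(\tilde J,(\ell_j)_{j>k})$. Put
\begin{equation}\label{eta}
\Phi_t(V)=(\f(\tilde X_j(t)))_{j>k},\qquad m(t)=\E_J\Phi_t(V),\qquad\eta(t)=(\eta_i(t))_{i\le k}=Gm(t).
\end{equation}
We call $\eta_i$ the {\it frozen cavity field} of the $i$-th spin.

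Suppose that $\|\tilde J\|_\op\le K_0$. If $V$ is replaced by $V+\int_{-1}^\cdot v$, then by (H1) and (H3) the change $\Delta$ of $\tilde X$ satisfies
\[
|\Delta(0)|\le L\int_{-1}^0|v|,\qquad\frac d{dt}|\Delta(t)|\le L(1+K_0)|\Delta(t)|+|v(t)|\quad\hbox{a.e.}
\]
Hence, whenever both solutions exist,
\begin{equation}\label{lip}
\Big|\Phi_t\Big(V+\int_{-1}^\cdot v\Big)-\Phi_t(V)\Big|\le K\int_{-1}^t|v(s)|ds.
\end{equation}
So $\Phi_t$ is regular, and \eqref{CO} gives the analogue of \eqref{M}:
\begin{equation}\label{Mcav}
\Phi_t(V)=m(t)+\int_{-1}^tZ(t,s;V)dV(s),\qquad\|Z(t,s;V)\|_\op\le K.
\end{equation}
We choose $Z$ to be a bounded Borel function of $(t,s,V)$ and the cavity disorder, nonanticipative in $s$. We set $Z=0$ if $s>t$ or $\|\tilde J\|_\op>K_0$.

The last $n$ spins of the full system solve the cavity system with $V$ replaced by
\[
\hat V(t)=V(t)+\int_0^{t\vee0}\bar Gf(s)ds.
\]
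The field acting on the first $k$ spins is thus $h(t)=Af(t)+G\Phi_t(\hat V)$. Write $\hat Z(t,s)=Z(t,s;\hat V)$.

Girsanov's theorem, applied for each value of the disorder, gives an equivalent measure $\PP^0$ with the following property. The disorder keeps its law, and $(B+\int_0^{\cdot\vee0}h,\ \hat V)$ is a Brownian motion independent of it. Under $\PP^0$ the first $k$ spins are free. Therefore
\begin{equation}\label{indep}
(G,\bar G),\quad f,\quad\hat V,\quad\hbox{and the cavity disorder are independent under }\PP^0.
\end{equation}
Since the spins are exchangeable under $\PP$,
\begin{equation}\label{h}
\E|h(t)|^2=\frac kN\E|J\f(X(t))|^2\le kL^2\E\|J\|_\op^2\le Kk.
\end{equation}
It follows that
\begin{equation}\label{entk}
\Ent(\PP|\PP^0)=\frac12\E\int_0^T\big(|h|^2+|\bar Gf|^2\big)dt\le Kk.
\end{equation}

\begin{proposition}\label{exact}
Let $\theta=(D,Q,R)\in\cK$. Define $Y$ and $\Gamma$ by \eqref{Y}, with $B-B(0)$ in place of $B$, and with
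\[
\zeta(t,s)=G\hat Z(t,s),\qquad\e(t)=Af(t)+\int_0^t\big(G\hat Z(t,s)\bar G-\rho R(t,s)I_k\big)f(s)ds.
\]
Then, almost surely on $\cG$,
\[
X_i=\cX_\theta\Big(X_i(0),\ Y_i+\int_0^\cdot\eta_i\Big),\qquad1\le i\le k.
\]
\end{proposition}

\begin{proof}
As $\hat V$ is a Brownian motion under $\PP^0$, identity \eqref{Mcav} holds with $\hat V$ in place of $V$. Stochastic integrals are unaffected by an equivalent change of measure. So, on $\cG$,
\[
h(t)=Af(t)+\eta(t)+\int_{-1}^tG\hat Z(t,s)dV(s)+\int_0^tG\hat Z(t,s)\bar Gf(s)ds.
\]
Inserting this in \eqref{sys}, we see that $X_i$ solves \eqref{solmap} with the stated input.
\end{proof}

\subsection{Self-averaging.}

Define $\theta_N=(D_N,Q_N,R_N)\in\cK$ by
\[
(D_N+Q_N)(t,s)=\E[\f(X_1(t))\f(X_1(s))],\qquad Q_N(t,s)=\E\big[\E_J\f(X_1(t))\,\E_J\f(X_1(s))\big],
\]
\[
\langle R_N(t,\cdot),\alpha\rangle=\E\Big[\f(X_1(t))\int_0^t\alpha\,dW_1\Big],\qquad\alpha\in\HH.
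\]
For $t,s\in[0,T]$ and a deterministic function $\alpha$ with $|\alpha|\le L$, consider the sums
\[
F^1=\sum_i\E_J[\f(X_i(t))\f(X_i(s))],\qquad F^2=\sum_i\E_J\f(X_i(t))\,\E_J\f(X_i(s)),
\]
\[
F^3=\sum_i\E_J\Big[\f(X_i(t))\int_0^t\alpha\,dW_i\Big].
\]
Their means are $N$ times the three quantities above. Let $\tilde F^1,\tilde F^2,\tilde F^3$ be the corresponding sums for the cavity system. All six sums are bounded by $KN$.

\begin{proposition}\label{self}
For $F=F^1,F^2,F^3$ and all $x>0$,
\[
\PP(|\tilde F-\E F|>Nx)\le e^{Kk-cNx^2}.
\]
\end{proposition}

\begin{proof}
{\it Step 1. Deleting one spin.} Take $k=1$, so that $\bar G$ is a column vector. We claim that
\begin{equation}\label{one}
\E\big[1_\cG\exp(c|F-\tilde F|^2)\,\big|\,\hbox{cavity disorder}\big]\le K.
\end{equation}
We work on $\cG$. In the three cases, take respectively
\[
\Psi(V)=\Phi_t\cdot\Phi_s,\qquad\Psi(V)=\Phi_t\cdot m(s)+m(t)\cdot\Phi_s,\qquad\Psi(V)=\Phi_t\cdot\int_0^t\alpha\,dV.
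\]
Then
\begin{equation}\label{FF}
|F-\tilde F|\le K+|\E_J\Psi(\hat V)-\E_J\Psi(V)|+K\E_J|\Phi_t(\hat V)\cdot\bar G|.
\end{equation}
Indeed, the term $i=1$ of $F$ is bounded. For $F^2$, the quadratic remainder is bounded because $|\E_J\Phi_t(\hat V)-m(t)|\le K$ by \eqref{lip}. For $F^3$, the last term of \eqref{FF} accounts for replacing $dV$ by $d\hat V$.

By the Clark--Ocone formula, $\Psi(V)=\E_J\Psi(V)+\int_{-1}^Tz(r;V)\cdot dV(r)$, where in all three cases
\[
|z(r;V)|\le K\sqrt N+K\Big|\int_0^{(r\vee0)\wedge t}\alpha\,dV\Big|.
\]
In particular $\E_J|z(r;\hat V)|^2\le KN$. Substituting $\hat V$ for $V$, we obtain
\[
\E_J\Psi(\hat V)-\E_J\Psi(V)=\E_J\int_0^T\big(z(r;\hat V)\cdot\bar G\big)f(r)dr.
\]
Let $u(r;v)$ and $u_0(v)$ be the unit vectors in the directions of $z(r;v)$ and $\Phi_t(v)$, taken to be zero when these vanish. By \eqref{FF} and the Cauchy--Schwarz inequality,
\[
|F-\tilde F|^2\le K+K\E_Jq(\hat V),\qquad q(v)=N\int_0^T(u(r;v)\cdot\bar G)^2dr+N(u_0(v)\cdot\bar G)^2.
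\]
On $\cG$, the conditional law of $\hat V$ has entropy at most $\frac12\E_J\int_0^T|\bar Gf|^2\le K$ relative to the Wiener measure $\mathbb W$. So \eqref{ent} gives
\[
\exp\big(c\,\E_Jq(\hat V)\big)\le K\int e^{cq(v)}\mathbb W(dv).
\]
For fixed $v$, the unit vectors depend only on the cavity disorder. The vector $\sqrt N\bar G$ is independent of it, and has independent centered sub-Gaussian coordinates. By Jensen's inequality in $r$, the average of $e^{cq(v)}$ over $\bar G$ is at most $K$ if $c$ is small. This proves \eqref{one}.

\smallskip
{\it Step 2. Concentration of $F$.} Let $\mathfrak F_i$ be generated by $J_{jl}$ and $\ell_j$ with $j,l\le i$. Let $F^{(i)}$ be the sum for the system with only spin $i$ deleted, and put $\Delta_i=F-F^{(i)}$. By independence, $\E[F^{(i)}|\mathfrak F_i]=\E[F^{(i)}|\mathfrak F_{i-1}]$. Hence
\[
F-\E F=\sum_{i=1}^Nd_i+r_N,\qquad d_i=\E[1_\cG\Delta_i|\mathfrak F_i]-\E[1_\cG\Delta_i|\mathfrak F_{i-1}],
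\]
where $\E|r_N|\le KN^2\PP(\cG^c)\le Ke^{-N/2}$.

The variables generating $\mathfrak F_{i-1}$ belong to the disorder that remains when spin $i$ is deleted. By \eqref{one}, exchangeability and Jensen's inequality, $\E[e^{cd_i^2}|\mathfrak F_{i-1}]\le K$. Since $d_i$ is conditionally centered, $\E[e^{pd_i}|\mathfrak F_{i-1}]\le e^{Kp^2}$ for all real $p$. Consequently, for $x\ge N^{-1/2}$,
\[
\PP(|F-\E F|>Nx)\le2e^{-cNx^2}+Ke^{-N/2}.
\]
The left side vanishes for $x>K$. It is therefore at most $Ke^{-cNx^2}$ for all $x>0$.

\smallskip
{\it Step 3. Deleting $k$ spins.} On $\cG$, \eqref{lip} gives $|\Phi_t(\hat V)-\Phi_t(V)|\le K\sqrt k$. By the Cauchy--Schwarz inequality, $|F-\tilde F|\le K_1\sqrt{kN}$ on $\cG$. For $x\ge2K_1\sqrt{k/N}$, the assertion follows from Step 2, together with $\PP(\cG^c)\le Ke^{-N}$ and $|\tilde F-\E F|\le KN$. For smaller $x$, it holds on increasing $K$.
\end{proof}

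\subsection{Estimates of the coefficients.}

\begin{proposition}\label{error}
In the setting of Proposition \ref{exact}, put $\delta_J^2=\E_J(\|\e\|^2+\|\Gamma-DI_k\|^2)$. Then
\[
\E[1_\cG\delta_J^2]\le K\Big(\frac{k^2}N+k\|\theta-\theta_N\|^2\Big).
\]
\end{proposition}

\begin{proof}
Since $|f|^2\le L^2k$, it suffices to consider $\theta=\theta_N$.

Say that a random variable $\Xi\ge0$ is {\it small} if $\PP^0(1_\cG\Xi>x)\le e^{Kk-cNx^2}$ for all $x>0$. In this case $\E^0\exp(\frac c2N1_\cG\Xi^2)\le1+e^{Kk}$. So \eqref{ent} and \eqref{entk} give, under the true law,
\begin{equation}\label{transfer}
\E[1_\cG\Xi^2]\le Kk/N.
\end{equation}

\smallskip
{\it Step 1. The covariance.} Fix $t,s$, and put $M=\int_{-1}^{t\wedge s}\hat Z(t,r)\hat Z(s,r)^\top dr$. Then $\|M\|_\op\le K$ and $\Gamma(t,s)=GMG^\top$. We have
\begin{equation}\label{three}
\begin{aligned}
\|\Gamma(t,s)-D_N(t,s)I_k\|_\op\le{}&\Big\|GMG^\top-\frac{\Tr M}NI_k\Big\|_\op\\
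&+\frac{|\Tr M-(\tilde F^1-\tilde F^2)|}N+\Big|\frac{\tilde F^1-\tilde F^2}N-D_N(t,s)\Big|.
\end{aligned}
\end{equation}
The second term is small by Lemma \ref{trace}, and the third by Proposition \ref{self}.

For the first term we use \eqref{indep} and condition on $M$. Let $a,a'\in\R^k$ be unit vectors. Then $Na^\top GMG^\top a'$ is a quadratic form in the independent variables of (H2). Its matrix has operator norm at most $K$ and Frobenius norm at most $K\sqrt N$, and its mean is $(a\cdot a')\Tr M$. Apply \eqref{HW}, with $a,a'$ running over a $\frac14$-net of the sphere with at most $9^k$ points. We find that the first term exceeds $x$ with $\PP^0$-probability at most
\[
2\cdot81^k\exp(-cN\min\{x^2,x\}).
\]
This term is bounded by $K$ on $\cG$, so it is small too.

The squared Frobenius norm of a $k\times k$ matrix is at most $k$ times its squared operator norm. By \eqref{transfer}, \eqref{three} and integration in $(t,s)$, we obtain $\E[1_\cG\|\Gamma-D_NI_k\|^2]\le Kk^2/N$.

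\smallskip
{\it Step 2. The drift.} Fix $t$, and put $M_j=\int_0^t\hat Z(t,s)f_j(s)ds$ for $j\le k$. Then $\|M_j\|_\op\le K$. Let $G_i$ be the rows of $G$ and $\bar G_j$ the columns of $\bar G$. We can write $\e_i(t)=(Af(t))_i+p_i+\rho q_i$, where
\[
p_i=\sum_{j\le k}G_iM_j\bar G_j-\rho\frac{\Tr M_i}N,\qquad q_i=\frac{\Tr M_i}N-\langle R_N(t,\cdot),f_i\rangle.
\]
By \eqref{norm}, $\E|Af(t)|^2\le L^2k\,\E\|A\|^2_\op\le Kk^2/N$.

To estimate $q_i$, condition on $f$ under $\PP^0$. By \eqref{indep}, we may then apply Lemma \ref{trace} to $\Phi_t$ and $\int_0^t\alpha\,dV$, and Proposition \ref{self} to $F^3$, both with $\alpha=f_i$. They show that $|q_i|$ is small. Hence $\E[1_\cG\sum_iq_i^2]\le Kk^2/N$.

To estimate $p=(p_i)$, condition on $(M_j)$ under $\PP^0$, and let $a\in\R^k$ be a unit vector. The block matrix $(a_iM_j)_{i,j\le k}$ has operator norm at most $K\sqrt k$ and Frobenius norm at most $K\sqrt{kN}$. Also $\E[G_{il}\bar G_{l'j}]=\rho N^{-1}1_{i=j}1_{l=l'}$. So $Na\cdot p$ is a centered quadratic form in the variables of (H2), with the same norm bounds. By \eqref{HW} and a net,
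\[
\PP^0(|p|>\sqrt k\,x)\le2\cdot9^k\exp(-cN\min\{x^2,x\}).
\]
On $\cG$ we have $|\int_0^tG\hat Z\bar Gf\,ds|\le K\sqrt k$, and thus $|p|\le K\sqrt k$. Therefore $|p|/\sqrt k$ is small, and $\E[1_\cG|p|^2]\le Kk^2/N$. Integration in $t$ completes the proof.
\end{proof}

It remains to identify the distribution of the frozen fields.

\begin{proposition}\label{lind}
Let $\theta=(D,Q,R)\in\cK$, and let $\eta^Q\in\HH^k$ have independent centered Gaussian components with covariance $Q$. Suppose that $\psi\in C^3(\HH^k)$ and $\|\nabla^j\psi\|\le1$ for $j=1,2,3$. Then the fields \eqref{eta} satisfy
\[
|\E\psi(\eta)-\E\psi(\eta^Q)|\le K\Big(\frac k{\sqrt N}+\sqrt k\,\|Q-Q_N\|\Big).
\]
\end{proposition}

\begin{proof}
Condition on the cavity disorder. Following Lindeberg, replace the $kn$ independent entries of $G$, one at a time, by centered Gaussian variables of variance $1/N$. Each component of $m$ is bounded by $L$, so by Taylor's formula each replacement costs at most $KN^{-3/2}$.

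The resulting field is Gaussian with covariance $\tilde QI_k$, where $\tilde Q(t,s)=\tilde F^2/N$. By Lemma \ref{smooth}(ii), replacing $\tilde Q$ by $Q$ costs at most $\sqrt k\|\tilde Q-Q\|$. Finally, Proposition \ref{self} gives $\E\|\tilde Q-Q_N\|^2\le Kk/N$.
\end{proof}

\section{Propagation of Chaos.}

\subsection{A special case: one spin.}

\begin{theorem}\label{order}
Let {\rm(H1)--(H3)} hold. Then $\|\theta_N-\theta^*\|\le K/\sqrt N$.
\end{theorem}

\begin{proof}
Take $k=1$ and $\theta=\theta_N$ in Proposition \ref{exact}. Apply Theorem \ref{gauss} conditionally on the disorder and on $B(0)$, and then average over $B(0)$. With the functions \eqref{psi} for the label $\ell_1$, and with $\|\alpha\|\le1$, we obtain on $\cG$
\begin{align*}
\big|\E_J[\f(X_1(t))\f(X_1(s))]-\psi_1(\eta_1)\big|&\le K\delta_J,\\
\big|\E_J\f(X_1(t))\,\E_J\f(X_1(s))-\psi_2(\eta_1)\big|&\le K\delta_J,\\
\Big|\E_J\Big[\f(X_1(t))\int_0^t\alpha\,dW_1\Big]-\psi_3(\eta_1)\Big|&\le K\delta_J.
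\end{align*}
The first two lines use \eqref{g1} and the third uses \eqref{g2}. On $\cG^c$ the left sides are bounded by $K$. By Proposition \ref{error}, their expectations are thus at most $K/\sqrt N$.

Since $\ell_1$ is independent of $\eta_1$, Proposition \ref{lind} allows us to replace $\eta_1$ by $\eta^{Q_N}$ in $\E\psi_j(\eta_1)$, at a cost $K/\sqrt N$. The resulting averages are those that define $\Theta\theta_N$. Taking the supremum over $\alpha$, we get $\|\theta_N-\Theta\theta_N\|\le K/\sqrt N$. Now use \eqref{stab}.
\end{proof}

\subsection{The general case.}

Recall that $P_J^k$ is the conditional law of $(X_1,\dots,X_k)$ on $C([0,T];\cI)^k$ given the disorder. The definition \eqref{eta} of the fields $\eta_i$ makes sense for every $k\le N$, with $\eta=0$ if $k=N$.

We call the model {\it spin flip invariant} if $\cI=-\cI$, the map $\chi$ does not depend on the label, and $b,\f,\chi$ are odd. The following is our main result.

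\begin{theorem}\label{upper}
Let {\rm(H1)--(H3)} hold. There is $K=K(L,T)$ such that, for all $N\ge2$ and $1\le k\le N$,
\begin{equation}\label{quenched}
\E\,\dH^2\Big(P_J^k,\ \bigotimes_{i=1}^k\mu^{\ell_i,\eta_i}\Big)\le K\frac{k^2}N,
\end{equation}
and
\begin{equation}\label{annealed}
\dTV\big(\E P_J^k,\ \mu^{\otimes k}\big)\le K\frac k{\sqrt N}.
\end{equation}
If the model is spin flip invariant, the product in \eqref{quenched} equals $\mu^{\otimes k}$.
\end{theorem}

\begin{proof}
Both distances are bounded, so we may assume $k\le\sqrt N$. Take $\theta=\theta^*$ in Proposition \ref{exact}, and condition on the disorder and on $B(0)$. On $\cG$, the vector $(X_1,\dots,X_k)$ is then a fixed measurable function of $Y$.

Apply the same function to $Y_{DI_k}$, and average over $B(0)$. The resulting law is $\bigotimes_i\mu^{\ell_i,\eta_i}$. By \eqref{g1} and the convexity of $\dH^2$, the squared distance in \eqref{quenched} is therefore at most $K\delta_J^2$ on $\cG$. Proposition \ref{error} and Theorem \ref{order} give $\E[1_\cG\delta_J^2]\le Kk^2/N$. Since $\PP(\cG^c)\le Ke^{-N}$, this proves \eqref{quenched}.

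For \eqref{annealed}, let $E$ be a Borel set of paths and put $\psi(a)=(\bigotimes_i\mu^{\ell_i,a_i})(E)$. By Lemma \ref{smooth}(i), $\|\nabla^j\psi\|\le\sqrt{j!}$. The labels $\ell_1,\dots,\ell_k$ are independent of $\eta$. So Proposition \ref{lind} and Theorem \ref{order} give $|\E\psi(\eta)-\mu^{\otimes k}(E)|\le Kk/\sqrt N$. Together with \eqref{quenched}, this proves \eqref{annealed}.

In the invariant case, changing $W$ into $-W$ changes the sign of every spin, in the full system and in the cavity system. Hence $m=0$, $\eta=0$ and $Q_N=0$. By Theorem \ref{order}, the component $Q$ of $\theta^*$ vanishes as well. Thus $\mu^{\ell_i,\eta_i}=\mu$.
\end{proof}

Neither $\theta^*$ nor $\mu$ depends on the law of the variables in (H2), so Theorem \ref{upper} contains universality. Proposition \ref{lind} and Theorem \ref{order} also show that the frozen fields are asymptotically independent and Gaussian.

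\subsection{Optimality of the rate.}

The product law in \eqref{quenched} is independent of the couplings $A=(J_{ij})_{i,j\le k}$ among the observed spins. We show that no approximation with this property has a better rate. In this subsection the constants may depend on all the data in (H1)--(H3), but not on $k$ or $N$.

\begin{theorem}\label{lower}
Let {\rm(H1)--(H3)} hold, and suppose that $\E|\f(X_1(0))|>0$. There are $c>0$ and $N_0$ such that, for $N\ge N_0$, $2\le k\le N$, and every random probability measure $\nu$ on $C([0,T];\cI)^k$ which is independent of $A$,
\[
\E\,\dTV(P_J^k,\nu)\ge c\,\min\{1,k/\sqrt N\}.
\]
\end{theorem}

\begin{proof}
Total variation does not increase on passing to marginals. So it suffices to treat $2\le k\le c_0\sqrt N$, for a small fixed $c_0>0$.

\smallskip
{\it Step 1. Removing the block $A$.} Let $\PP^\circ$ be the Girsanov transform of $\PP$ under which the disorder keeps its law and $(B^\circ,V)$ is a Brownian motion independent of it, where $B^\circ=B+\int_0^{\cdot\vee0}Af$. Under $\PP^\circ$ the spins solve \eqref{sys} with $A$ replaced by zero. Hence $(X,B^\circ)$ is independent of $A$. The density is
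\[
\Lambda=\frac{d\PP}{d\PP^\circ}=\exp\Big(\int_0^TAf\cdot dB^\circ-\frac12\int_0^T|Af|^2dt\Big).
\]
By \eqref{norm}, if $c_0$ is small then
\begin{equation}\label{chi2}
\E^\circ(\Lambda-1)^2\le\E\exp\big(TL^2k\|A\|_\op^2\big)-1\le Kk^2/N.
\end{equation}

\smallskip
{\it Step 2. Two spins detect their coupling.} We construct a Borel function $F$ of two paths, independent of $N$, such that $|F|\le1$ and
\begin{equation}\label{two}
N\E[J_{12}F(X_1,X_2)]\ge c\qquad\hbox{for large }N.
\end{equation}
Use Step 1 with $k=2$. By It\^o's isometry, the conditional $L^2(\PP^\circ)$ norm of $\Lambda-1-\int_0^TAf\cdot dB^\circ$ given the disorder is at most $K\|A\|_\op^2\exp(K\|A\|_\op^2)$. Recall that $N\E J_{12}^2=1$ and $N\E[J_{12}J_{21}]=\rho$. Hence, for any $|F|\le1$,
\begin{equation}\label{expand}
\begin{aligned}
N\E[J_{12}F]&=\E^\circ\Big[F\int_0^T(f_2\,dB_1^\circ+\rho f_1\,dB_2^\circ)\Big]+O(N^{-1/2})\\
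&=\E[F\,\Sigma(T)]+O(N^{-1/2}),
\end{aligned}
\end{equation}
where $\Sigma(t)=\int_0^t(f_2\,dW_1+\rho f_1\,dW_2)$. The second equality uses \eqref{chi2} and \eqref{norm}.

For a small $t_0>0$, put $y(x)=x(t_0)-x(0)-\int_0^{t_0}b(x(s))ds$, and
\[
\Upsilon(x_1,x_2)=\f(x_2(0))y(x_1)+\rho\,\f(x_1(0))y(x_2),\qquad F=\operatorname{sgn}\Upsilon.
\]
Let $\Upsilon_0$ be obtained from $\Upsilon(X_1,X_2)$ by replacing $y(X_i)$ with $W_i(t_0)-W_i(0)$. By hypothesis $\E|\Upsilon_0|\ge c\sqrt{t_0}$, and by \eqref{h} we have $\E|\Upsilon-\Upsilon_0|\le Kt_0$.

By (H1), the spin $X_i(s)$ differs by at most $K\int_0^s|h_i|$ from the free spin with the same noise and initial value. Thus $\E|f_i(s)-f_i(0)|^2\to0$ as $s\to0$, uniformly in $N$. It follows that $\E|\Sigma(t_0)-\Upsilon_0|=o(\sqrt{t_0})$, again uniformly in $N$. Therefore
\[
\E[F\,\Sigma(T)]=\E[F\,\Sigma(t_0)]\ge\E|\Upsilon_0|-2\E|\Upsilon-\Upsilon_0|-\E|\Sigma(t_0)-\Upsilon_0|\ge\tfrac c2\sqrt{t_0}
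\]
if $t_0$ is small enough. Fixing such a $t_0$, we deduce \eqref{two} from \eqref{expand}.

\smallskip
{\it Step 3. A test statistic.} Let $J'$ be a copy of $J$, independent of everything else. Set
\[
S(x)=\frac{\sqrt N}k\sum_{i\ne j,\ i,j\le k}(J_{ij}-J'_{ij})F(x_i,x_j),\qquad S_M=(-M)\vee(S\wedge M).
\]
By exchangeability and \eqref{two}, $\E S(X)\ge ck/\sqrt N$.

For fixed $x$, the variable $S(x)$ is symmetrically distributed, and $\E S(x)^4\le K$. Now $\nu$ is independent of $(A,J')$, and so is $X$ under $\PP^\circ$. Hence
\[
\E\int S_M\,d\nu=0,\qquad\E^\circ(S-S_M)(X)=0,\qquad\E^\circ(S-S_M)^2(X)\le K/M^2.
\]
By \eqref{chi2},
\[
|\E(S-S_M)(X)|=\big|\E^\circ[(\Lambda-1)(S-S_M)(X)]\big|\le\frac{Kk}{M\sqrt N}.
\]
For a sufficiently large fixed $M$, we conclude that
\[
2M\,\E\,\dTV(P_J^k,\nu)\ge\E\int S_M\,d(P_J^k-\nu)=\E S_M(X)\ge\frac{ck}{2\sqrt N}.\qedhere
\]
\end{proof}

Theorems \ref{upper} and \ref{lower} prove \eqref{main}. Under the hypothesis of Theorem \ref{lower}, the expected total variation distance between $P_J^k$ and the product law in \eqref{quenched} tends to zero if and only if $k=o(\sqrt N)$.

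We close with the limits of these results. Optimality is proved for the quenched estimate with $k\ge2$; we do not claim it for the averaged estimate \eqref{annealed}. The boundedness of $\f$ is used in the proofs, so unbounded spins with $\f(x)=\beta x$ are not covered. Finally, the constants grow with $T$, and it remains open to us for how long a time, depending on $N$, the approximation persists.

\end{document}
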